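# Knockoffs That Never Lose from Side Information

Claude

*Autonomous unpublished manuscript*

**Abstract.** Side information can raise the power of the knockoff filter, but methods that learn from it may also return fewer discoveries than the filter that ignores it. We show that this risk can be removed at no cost in false discovery rate (FDR). The *safeguarded knockoff filter* has finite-sample FDR at most $q$, and on every data set it makes at least as many discoveries as knockoff+ at the same level $q$. On every data set it also matches the best region, chosen in hindsight, from an arbitrary class built from the side information. For this the region must pass the knockoff criterion with a penalty of order $\sqrt{qk\log(Kp/q)}$, where $k$ is its number of discoveries, $K$ the number of regions and $p$ the number of features. The gain over knockoff+ can be an arbitrarily large factor. We prove that the order of the penalty is optimal, and that no filter based on masking, such as adaptive knockoffs or AdaPT, can offer both guarantees.

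**Keywords.** Multiple testing, false discovery rate (FDR), knockoff filters, side information, uniform improvement, oracle inequality.

## 1 Introduction

Suppose a geneticist has computed knockoff statistics for her study and is about to run the knockoff filter. A colleague offers her functional annotations and summary statistics from other cohorts. She could feed these to the adaptive knockoff filter of Ren and Candès (2023), and her FDR would remain controlled. Her power, however, might go up or down. Nor may she run both analyses and report the longer list, since that choice can inflate the FDR. Must she gamble? Or is there one valid procedure that never does worse than the plain analysis, and does about as well as the best use of the side information would have done?

### 1.1 Controlled variable selection with side information

We observe a response $Y$ and features $X_1,\dots,X_p$, and feature $j$ comes with side information $U_j$. Feature $j$ is null if $Y$ is independent of $X_j$ given the other features. Writing $\mathcal H_0$ for the set of nulls, a selection $\hat S$ has

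$$\mathrm{FDP}(\hat S)=\frac{|\hat S\cap\mathcal H_0|}{1\vee|\hat S|},\qquad \mathrm{FDR}(\hat S)=\mathbb E\,\mathrm{FDP}(\hat S).$$

The knockoff framework (Barber and Candès, 2015; Candès et al., 2018) produces statistics $W_1,\dots,W_p$ whose null signs are fair coins. For $F\subset[p]$, let $F^+$ and $F^-$ be the features in $F$ with positive and negative statistics. Knockoff+ looks through the sets $F=\{j:|W_j|\ge t\}$, takes the largest one with

$$1+|F^-|\le q|F^+|, \tag{1}$$

and selects its positive features. Call this selection $B$.

Side information suggests other regions $F$. Let $\mathcal F$ be any class of $K$ regions built from $U$ and the magnitudes $|W|$. Our main result (Theorems 1 and 2) is a filter $\hat S$ with $\mathrm{FDR}(\hat S)\le q$ such that, on every data set,

$$|\hat S|\ \ge\ |B|\ \vee\ \max\Big\{|F^+|:\ F\in\mathcal F,\ \ |F^-|+11\sqrt{q|F^+|\Lambda}\le q|F^+|\Big\},\qquad \Lambda=\log\frac{40Kp^4}{q^2}. \tag{2}$$

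Nothing is assumed about the non-nulls or the quality of the side information. A second version of the filter retains every individual discovery of knockoff+. Any adaptive knockoff filter can also serve as the baseline $B$, at the price of an arbitrarily small additive term in the FDR.

Three further results show that (2) is the right answer to the geneticist's question.

- The penalty cannot be lowered by more than a constant factor, even when $K=1$ (Theorem 3).
- A masking filter that never loses to knockoff+ can miss the region in (2) by an arbitrarily large factor (Theorem 4).
- For i.i.d. statistics and side information, a single safeguarded filter is asymptotically at least as powerful as every adaptive knockoff filter (Proposition 2).

### 1.2 Related works

Earlier work falls into two groups. The first learns from side information. AdaPT (Lei and Fithian, 2018) and adaptive knockoffs (Ren and Candès, 2023) hide the signs and uncover them one at a time. They control the FDR exactly, but carry no finite-sample guarantee of power. Li and Barber (2019) fit weights on all the data and bound the resulting FDR inflation by a Rademacher complexity. Asymptotic optimality under a model is studied by Cao et al. (2022) and Spector and Fithian (2022), and Marandon et al. (2024) prove oracle inequalities for novelty detection. None of these methods is guaranteed to match its baseline on the data at hand. Neither is the averaging of knockoff e-values (Ren and Barber, 2024), which divides the error budget among the analyses.

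The second group seeks uniform improvements. Solari and Goeman (2017) and Goeman (2026) improve the Benjamini–Hochberg procedure. The closest work to ours is that of Luo et al. (2022), who add discoveries to knockoff+ by resampling the data to find its unspent error budget; see also Lee and Ren (2024) and Ramdas (2026). To our knowledge, these improvements come with no oracle inequality. From the signs alone there has seemed to be little to gain. The closure of knockoff+ in Xu et al. (2025) makes no additional discoveries, and the "$1+$" in (1) cannot be usefully lowered when $1/q$ is an integer (Rajchert and Keich, 2022).

We borrow three tools. Uniform bounds on the number of false discoveries are standard (Blanchard et al., 2020; Katsevich and Ramdas, 2020). Flipping one sign at a time is the device of Barber et al. (2020). Stabilizing a test with noise comes from differential privacy (Dwork and Lei, 2009; Dwork et al., 2015). Our results also have an analogue in online learning, where one default can be protected almost for free under full information (Even-Dar et al., 2008) but not under bandit feedback (Lattimore, 2015).

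## 2 A motivating example: the cost of a look

Let $q=1/d$ for an integer $d\ge2$, let $\Gamma\ge1$ be an integer, and let $v$ be a large even integer. An annotation divides the features into three blocks, whose signs are counted in Table 1.

| Block | Magnitudes | Positive signs | Negative signs |
|---|---|---|---|
| $D_1$ | large | $dv$ | $0$ |
| $D_2$ | large | $0$ | $v-1$ |
| $D_3$ | small | $\Gamma dv$ | $(\Gamma+\tfrac12)v$ |

*Table 1: A data set on which side information is valuable.*

The set $D_1\cup D_2$ satisfies (1) with equality. If the signs in $D_3$ are well mixed, knockoff+ makes about $dv$ discoveries. The region $D_1\cup D_3$ is far better: it has $(\Gamma+1)dv$ positive signs and satisfies (1) with room to spare. With $q=0.1$ and $\Gamma=4$, it gives five times as many discoveries at an estimated FDP of about $0.09$.

A masking filter can reach this region only by uncovering, and so discarding, features in $D_2$. But there is another data set, identical in everything the filter can see, on which those features are positive. On that data set the look costs discoveries. The filter we propose reads all the signs and discards nothing. For large $v$ it makes $(\Gamma+1)dv$ discoveries on Table 1, and on the other data set it still matches knockoff+.

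## 3 Knockoff filters

Features with $W_j=0$ are never selected. We drop them, let $p$ count the rest, and put $s_j=\operatorname{sign}(W_j)$. Our only assumption is the usual one.

**Property 1 (coin flips).** Conditionally on $|W|$, $U$ and the non-null signs, the null signs are independent and uniform on $\{-1,+1\}$.

This holds for model-X and fixed-X knockoffs that are valid conditionally on $U$. It also holds for independent uniform null p-values $P_j$, independent of the non-null ones given $U$, with $W_j=1/2-P_j$.

An *adaptive knockoff filter* forms pools $[p]=A_0\supset A_1\supset\dots\supset A_p=\varnothing$ by removing one feature at a time. Each choice may depend on $|W|$, $U$, an independent random seed, the signs already removed, and the total number of positive signs. The filter stops at the first $\tau$ for which $A_\tau$ satisfies (1), or at $\tau=p$, and selects $B=A_\tau^+$. This covers the filters implemented by Ren and Candès, and AdaPT run one hypothesis at a time.

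The filter has a *fixed order* if its removal order does not depend on the signs. In that case we label the features so that the pools are $[p],[p-1],\dots$. Knockoff+ is the fixed order given by the magnitudes, with ties broken in advance.

In all FDR calculations we condition on $|W|$, $U$, the non-null signs and the seed. When $s_j=-1$, we write $s^j$ for the vector $s$ with its $j$th entry changed to $+1$.

Our first observation is that a fixed order always leaves a polynomially large part of its error budget unspent.

**Proposition 1.** *For a fixed order and any $q\in(0,1)$,*

$$\mathrm{FDR}(B)\le q-\frac{q}{4p(p+1)}.$$

*Proof.* For $0\le k\le p$ put $g_k=q(1+|[k]^+|)-|[k]^-|$, and let $T=\max\{k:g_k\ge0\}$. Let $\nu_T$ be the number of negative non-nulls in $[T]$.

Take a null $j$ with $s_j=-1$. For $k\ge j$, the pool $[k]$ satisfies (1) under $s^j$ exactly when $g_k\ge0$ under $s$. So $j$ is selected under $s^j$ if and only if $j\le T$, and the selection then has size $1+|[T]^+|$. Since $s$ and $s^j$ are equally likely, summing over the nulls gives

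$$\mathrm{FDR}(B)=\mathbb E\,\frac{|[T]^-\cap\mathcal H_0|}{1+|[T]^+|}=q-\mathbb E\,\frac{g_T+\nu_T}{1+|[T]^+|}. \tag{3}$$

It remains to show that $\mathbb P(g_T+\nu_T\ge q)\ge1/(4p)$.

Let $[p']$ be the longest prefix containing no negative non-null, and let $T'=\max\{k\le p':g_k\ge0\}$. Either $T=T'$ or $\nu_T\ge1$. It therefore suffices to bound $\mathbb P(g_{T'}\ge q)$ from below.

Let $\varepsilon_1,\dots,\varepsilon_m$ be the null signs in $[p']$, with partial sums $S_i$. For $i<m$, let $G_i$ be the value of $g$ just before the $(i+1)$th null, and put $G_m=g_{p'}$. Since $g$ increases between nulls, $g_{T'}$ is the last nonnegative term of $G_0,\dots,G_m$. Moreover,

- $G_0\ge q$;
- $G_i=c_i+\frac{1+q}{2}S_i$ for constants $c_i$;
- $G_i\ge G_{i-1}+q$ whenever $\varepsilon_i=+1$.

If $m=0$ we are done. Otherwise we compare with the alternating signs $-,+,-,+,\dots$, whose partial sums $S_i^\circ$ equal $-1$ for odd $i$ and $0$ for even $i$. Let $G_i^\circ$ be the corresponding values, and let $I$ be the last index with $G_I^\circ\ge0$.

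Suppose $I=m$. On the event $S_m\ge1$, parity gives $S_m\ge S_m^\circ+2$, so $G_m\ge q$. This event has probability at least $1/4$.

Suppose $I<m$. The alternating sign at $I+1$ must be negative, so $I$ is even. Consider the event

$$S_I=0,\qquad \varepsilon_{I+1}=+1,\qquad S_i\le0\ \text{ for } I+2\le i\le m.$$

On it, $G_I=G_I^\circ\ge0$ and hence $G_{I+1}\ge q$. For $i\ge I+2$, parity gives $S_i\le S_i^\circ$ and hence $G_i<0$. Thus $g_{T'}\ge q$.

To bound the probability of this event, let $b_l=\binom{l}{\lfloor l/2\rfloor}2^{-l}\ge(2l+2)^{-1/2}$. This is the probability that a simple random walk stays nonpositive for $l$ steps. For even $l$ it is also the probability that the walk ends at zero. If $I=m-1$, the event has probability $b_I/2\ge1/(4m)$. Otherwise its probability is

$$\frac{b_I\,b_{m-I-2}}4\ge\frac1{8\sqrt{(I+1)(m-I-1)}}\ge\frac1{4m}.\qquad\square$$

## 4 The safeguarded knockoff filter

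Fix any adaptive knockoff filter as the baseline. Let $\mathcal F$ be a class of regions with weights $\pi(F)>0$ that sum to at most one. The class and the weights may depend on $|W|$ and $U$. For $\eta\in(0,1/2]$ and $n\in[p]$, set

$$a=\log\frac{5p}\eta,\qquad \Lambda(F)=a+\log\frac1{\pi(F)},\qquad u_n=\sqrt{\frac an},\qquad \omega_n(F)=\sqrt{\frac{\Lambda(F)}n}.$$

Note that $a\ge2$ and $u_n\le\omega_n(F)$.

We want to report a region whenever it beats the baseline. A penalty will account for the search over $\mathcal F$. The harder problem is that the decision to abandon the baseline depends on all the signs. It is not a stopping time, and it might discard exactly those outcomes in which the baseline has few false discoveries. We deal with this by making the decision monotone in the signs and adding a small random bonus.

> **Algorithm 1: Safeguarded knockoffs.**
>
> 1. Run the baseline to obtain $B$.
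> 2. Draw independent standard exponentials $\zeta_1,\dots,\zeta_p$, and set $\xi_n=(\zeta_n\wedge a)/u_n$.
> 3. Call $(n,F)\in[p]\times\mathcal F$ *eligible* if $\omega_n(F)\le1/10$. *Accept* an eligible pair if
> $$n\le q(|F^+|+\xi_n)\quad\text{and}\quad |F^-|-\xi_n\le\big(1-10\,\omega_n(F)\big)\,q(|F^+|+\xi_n). \tag{4}$$
> 4. Output the largest set $\hat S$ among $B$ and the sets $F^+$ from accepted pairs. Prefer $B$ in a tie.

For a fixed order there is also a *nested version*. Let $k(F)$ be the largest $k$ with $[k]\subset F$. In the nested version, eligibility also requires $k(F)\ge2n/q$, and only sets $F^+\supset B$ compete in Step 4.

**Theorem 1 (FDR control).** *Under Property 1, both versions satisfy the following.*

*(a) For any baseline, $\mathrm{FDR}(\hat S)\le q+\eta$.*

*(b) If the baseline has a fixed order and $\eta=q^2/(8p^3)$, then $\mathrm{FDR}(\hat S)\le q$.*

**Theorem 2 (power).** *For every sign vector and every value of the bonuses, $|\hat S|\ge|B|$, and $|\hat S|\ge|F^+|$ for every $F\in\mathcal F$ with*

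$$|F^-|+11\sqrt{q|F^+|\Lambda(F)}\le q|F^+|. \tag{5}$$

*In the nested version, $\hat S\supset B$, and $|\hat S|\ge|F^+|$ for every $F\in\mathcal F$ with $F\supset A_\tau$, $k(F)\ge1$ and*

$$|F^-|\le\Big(1-15\sqrt{\Lambda(F)/(q\,k(F))}\Big)\,q|F^+|.$$

Uniform weights and the value of $\eta$ in Theorem 1(b) give (2).

**Proof of Theorem 2.** The comparisons with $B$ hold by construction. For the rest we may assume $F^+\ne\varnothing$. It suffices to check (4) with $\xi_n=0$, because a bonus only helps.

Put $x=q|F^+|$. Condition (5) forces $x\ge121\Lambda(F)\ge242$. So $n=\lfloor x\rfloor$ has $10\,\omega_n(F)\le11\sqrt{\Lambda(F)/x}\le1$, and $(n,F)$ is accepted.

In the nested version, the condition forces $qk(F)\ge225\Lambda(F)\ge450$ and $|F^+|\ge k(F)/2$. So $n=\lfloor qk(F)/2\rfloor$ has $n\le x$ and $10\,\omega_n(F)\le15\sqrt{\Lambda(F)/(qk(F))}\le1$. The pair $(n,F)$ is accepted, and $F^+\supset B$. $\square$

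### 4.1 Stability of the accepted scale

Let $L$ be the largest $n$ in an accepted pair, with $L=0$ if there is none. Put $\rho_n(s)=\mathbb P(L=n\mid s)$.

**Lemma 1.** *If $s_j=-1$, then for all $m\ge0$ and $n\in[p]$,*

$$\sum_{i\le m}\rho_i(s^j)\le\sum_{i\le m}\rho_i(s),\qquad e^{-u_n}\rho_n(s^j)\le\rho_n(s)+e^{-a}.$$

*Proof.* Eligibility does not depend on $s$, and (4) is monotone in $\xi_n$. Hence some pair is accepted at scale $n$ exactly when $\xi_n\ge t_n(s)$, for a threshold $t_n(s)\in(-\infty,\infty]$. Changing $s$ to $s^j$ either leaves (4) unchanged or has the same effect as adding one to $\xi_n$. Therefore $t_n(s)-1\le t_n(s^j)\le t_n(s)$.

For any $t$,

$$\mathbb P(\xi_n\ge t-1)\le e^{u_n}\min(1,e^{-u_nt})\le e^{u_n}\big(\mathbb P(\xi_n\ge t)+e^{-a}\big).$$

So $\alpha_n(s)=\mathbb P(\xi_n\ge t_n(s))$ satisfies $\alpha_n(s)\le\alpha_n(s^j)\le e^{u_n}(\alpha_n(s)+e^{-a})$. Both claims now follow from the identities

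$$\sum_{i\le m}\rho_i=\prod_{i>m}(1-\alpha_i),\qquad \rho_n=\alpha_n\prod_{i>n}(1-\alpha_i).\qquad\square$$

### 4.2 Stopping the knockoff martingale after seeing its future

List the nulls in the order in which the baseline would remove them if it ran for all $p$ steps. Put $p$ fictitious nulls at the front of this list. They have independent fair signs, and the algorithm never sees them. Let $N_i$ be the last $i$ entries of the list, and set

$$M_i=\frac{|N_i^+|}{1+|N_i^-|}.$$

Let $\ell=|A_\tau\cap\mathcal H_0|$, so that $B\cap\mathcal H_0=N_\ell^+$.

The signs along the list are i.i.d. and uniform. Indeed, they determine the total number of positive signs, so from them we can replay the baseline and recover $s$. The map from null sign vectors to listed sequences is therefore a bijection.

The usual proof of FDR control shows that $\mathbb EM_\ell\le1$. We stop earlier, at $L$, whenever $L>\ell$, and pay a small discount for doing so:

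$$\Psi=\begin{cases}M_\ell,& L\le\ell,\\ e^{-u_L}M_L,& L>\ell.\end{cases}$$

**Lemma 2.** $\mathbb E\Psi\le1+pe^{-a}$.

*Proof.* Given $s$, define a *phantom run* of the baseline. It uncovers the signs of $s$, but is told that the total number of positive signs is one larger than it is. (Extend the removal rule arbitrarily to impossible histories.) It stops at the first pool $A$ with $|A^-|\le q(|A^+|+1)$. Let $N_i'(s)$ and $\ell'(s)$ be the analogues of $N_i$ and $\ell$ for this run.

Take a real null $j$ with $s_j=-1$. Until $j$ is removed, the run on $s^j$ and the phantom run on $s$ make the same removals and the same stopping decisions. Thus $j$ is the $r$th entry from the end of both lists, for the same $r$, and $N_i(s^j)=N_i'(s)$ for all $i\ge r$. Moreover, either $\ell(s^j)=\ell'(s)\ge r$, or both numbers are less than $r$. These statements also hold for a fictitious $j$, since then $r$ exceeds the number of real nulls.

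It follows that, for every $0\le n\le p$,

$$j\in N_{n\vee\ell(s^j)}(s^j)\iff j\in N'_{n\vee\ell'(s)}(s).$$

When this holds, the two sets are equal, and $n>\ell(s^j)$ if and only if $n>\ell'(s)$.

Let $J_n$ be the set of features in $N'_{n\vee\ell'}(s)$ that are negative under $s$. For $j\in J_n$, the denominator of $M_{n\vee\ell}$ at $s^j$ equals $|J_n|$. We now condition on the signs to replace $\mathbf 1\{L=n\}$ by $\rho_n$, expand the numerator of $M_{n\vee\ell}$ as a sum over $j$, and change variables from $s^j$ to $s$ in the $j$th term. This gives

$$\mathbb E\Psi=\mathbb E\Bigg[\sum_{n\le\ell'}\frac1{|J_n|}\sum_{j\in J_n}\rho_n(s^j)+\sum_{n>\ell'}\frac1{|J_n|}\sum_{j\in J_n}e^{-u_n}\rho_n(s^j)\Bigg],$$

where an average over an empty set is zero.

The set $J_n$ is the same for all $n\le\ell'$. By the first part of Lemma 1, the first sum is therefore at most $\sum_{n\le\ell'}\rho_n(s)$. By the second part, the second sum is at most $\sum_{n>\ell'}\rho_n(s)+pe^{-a}$. The probabilities $\rho_n(s)$ add up to one. $\square$

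### 4.3 Proof of Theorem 1

Let $\mathcal G$ be the event that

$$|F^+\cap\mathcal H_0|\le|F^-|+2\sqrt{\Lambda(F)|F^-|}+2\Lambda(F)\quad\text{for all }F\in\mathcal F, \tag{6}$$

$$|N_i^-|-|N_i^+|\le\sqrt{2ai}\quad\text{for all }i\in[p]. \tag{7}$$

For a region $F$, put $V^\pm=|F^\pm\cap\mathcal H_0|$. By Hoeffding's inequality, $V^+-V^-\le\sqrt{2\Lambda(F)(V^++V^-)}$ except with probability $\pi(F)e^{-a}$. Solving this quadratic inequality for $V^+-V^-$ and using $V^-\le|F^-|$ gives (6). The same inequality shows that (7) fails with probability at most $pe^{-a}$. Hence $\mathbb P(\mathcal G^c)\le(p+1)e^{-a}$.

We claim that on $\mathcal G$,

$$\mathrm{FDP}(\hat S)\le q\Psi-q\,p^{-1/2}\,\mathbf 1\{\hat S\ne B\}. \tag{8}$$

We need two estimates. First, suppose $L\ge1$, so that $u_L\le1/10$. For $L\le i\le p$,

$$1-M_i=\frac{1+|N_i^-|-|N_i^+|}{1+|N_i^-|}\le\frac2i+2\sqrt2\,u_i\le3u_L.$$

Here we used (7), the bound $a\ge2$, and the fact that the denominator exceeds $i/2$ whenever the numerator is positive. Consequently,

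$$\Psi\ge(1-u_L)(1-3u_L)\ge1-4u_L. \tag{9}$$

Second, let $(n,F)$ be accepted. Put $\omega=\omega_n(F)\le1/10$ and $x=q(|F^+|+\xi_n)\ge n$. Then $\xi_n\le nu_n\le\omega x$ and $\Lambda(F)\le\omega^2x$. From (4),

$$q|F^+|\ge(1-\omega)x\ge0.9\,n,\qquad |F^-|\le(1-9\omega)x. \tag{10}$$

Combining this with (6),

$$\frac{\mathrm{FDP}(F^+)}q\le\frac{1-7\omega+2\omega^2}{1-\omega}\le1-5\omega\le1-5u_L. \tag{11}$$

We now prove (8) in three cases.

*Case 1: $\hat S\ne B$.* Then $\hat S=F^+$ for an accepted pair. By (9) and (11), $\mathrm{FDP}(\hat S)\le q(\Psi-u_L)$, and $u_L\ge p^{-1/2}$.

*Case 2: $\hat S=B$ and $L\le\ell$.* Criterion (1) gives $\mathrm{FDP}(B)\le qM_\ell=q\Psi$.

*Case 3: $\hat S=B$ and $L>\ell$.* Let $(L,F)$ be accepted. If $F^+$ competed in Step 4, then $q|B|\ge q|F^+|\ge0.9L$ by (10). If it did not, we are in the nested version and $A_\tau\not\subset F$. Then $|B|\ge|A_\tau|/2>k(F)/2\ge L/q$. In either event, $q|B|\ge0.9L$.

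By (7), $1+|N_L^-|\le1+\frac L2(1+\sqrt2u_L)\le0.6L$. Since $N_\ell\subset N_L$,

$$\frac{\mathrm{FDP}(B)}q\le\frac{|N_L^+|}{0.9L}\le\frac23M_L\le e^{-u_L}M_L=\Psi.$$

This proves (8). Off $\mathcal G$, inequality (8) holds after adding $2$ to its right side. Taking expectations and using Lemma 2 with $5pe^{-a}=\eta$,

$$\mathrm{FDR}(\hat S)\le q+\eta-q\,p^{-1/2}\,\mathbb P(\hat S\ne B). \tag{12}$$

Part (a) follows.

For part (b), put $\epsilon=q/(8p^2)$. If $\mathbb P(\hat S\ne B)\le\epsilon$, then Proposition 1 gives $\mathrm{FDR}(\hat S)\le\mathrm{FDR}(B)+\epsilon\le q$. Otherwise the last term in (12) is at least $q^2/(8p^{5/2})\ge\eta$, and again $\mathrm{FDR}(\hat S)\le q$. $\square$

## 5 Two limits on other filters

In this section $q=1/d$ for an integer $d\ge2$, and $B$ is the selection of knockoff+.

### 5.1 The penalty is necessary

Fix the magnitudes and the side information. A *valid filter* is any map, possibly randomized, from sign vectors to selections that has FDR at most $q$ for every null set and every choice of non-null signs.

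For integers $v$ and $K$, put $h=(d-1)v$. List the features by decreasing magnitude as follows: first the set $[h]$, then $8v$ further features, then blocks $C_1,\dots,C_K$ of size $2v$. Let

$$F_i=[h]\cup C_i,\qquad y=\Big\lfloor\sqrt{v\log(Kv)/32}\Big\rfloor.$$

**Theorem 3.** *There is an absolute constant $v_0$ such that the following holds for $v\ge v_0$ and $\log(Kv)\le v$. No valid filter satisfies both of these requirements, almost surely, on every sign vector:*

*(i) $|\hat S|\ge|B|$;*

*(ii) $|\hat S|\ge|F_i^+|-y/4$ whenever $|F_i^-|+y\le q|F_i^+|$.*

*If $K\ge v$, no valid filter satisfies (ii) alone.*

The proof is in Appendix A. In this instance $q|F_i^+|\le3v/2$, and for $d\le v$ the quantity $\Lambda$ in (2) is of order $\log(Kv)$. Thus $y$ is at least a constant multiple of $\sqrt{q|F_i^+|\Lambda}$, and the penalty in (2) has the optimal order.

The case $K=1$ has a further consequence. The region $F_1$ is a pool of some other fixed order, so no valid filter can match the knockoff filter under both orders on every data set. One baseline can be protected exactly, but in general two cannot.

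### 5.2 Masking cannot give both guarantees

**Theorem 4.** *Consider the blocks of Section 2. There is a constant $C=C(q,\Gamma)$ such that the following holds for all large even $v$.*

*(a) Algorithm 1, with the single region $D_1\cup D_3$ and $\eta=q^2/(8p^3)$, makes at least $(\Gamma+1)dv$ discoveries on every sign vector of the form in Table 1.*

*(b) Suppose an adaptive knockoff filter almost surely makes at least $|B|$ discoveries on every sign vector. Then on some sign vector of the form in Table 1, it makes at most $dv+C$ discoveries in expectation.*

*Proof.* (a) The region $F=D_1\cup D_3$ has $q|F^+|-|F^-|=v/2$, while the penalty in (5) is $O(\sqrt{v\log v})$.

(b) There are finitely many sign vectors, so for almost every seed the filter matches knockoff+ on all of them. Fix such a seed and put $D=D_1\cup D_2$.

We claim that, on a sign vector from Table 1, the filter removes nothing from $D$ before it stops. Suppose otherwise, and consider its first removal from $D$. Just before that removal, the pool is $D\cup R$ with $R\subset D_3$, and it fails (1). This means that $|R^-|>q|R^+|$.

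Rearrange the hidden signs within $D$ and within $R$ so that, in each of these two sets, the filter uncovers all the positive signs before any negative one. This can be done step by step as the filter runs, and it changes nothing the filter has seen so far.

On the new sign vector, every later pool has fewer than $dv$ positive signs in $D$. A later pool with at least $dv$ positive signs therefore contains one from $R$, and hence contains all of $R^-$. There are two possibilities.

- The pool also contains a positive sign from $D$. It then has all the negative signs of $D\cup R$ and fewer positive signs, so it fails (1).
- It contains no positive sign from $D$. It then fails (1) because $|R^-|>q|R^+|$.

So the filter makes fewer than $dv$ discoveries. But $D$ still satisfies (1), so knockoff+ makes at least $dv$. This contradiction proves the claim.

The final pool is therefore $D\cup R$ with $|R^-|\le q|R^+|$. Now arrange the signs in $D_3$ uniformly at random. Listed in the order of removal, they are still uniformly arranged. The fraction of negative signs in $D_3$ exceeds $1/(d+1)$ by some $\delta=\delta(q,\Gamma)>0$. By Hoeffding's (1963) inequality for sampling without replacement, $\mathbb P(|R|=x)\le e^{-2x\delta^2}$. The expected number of discoveries is thus at most $dv+\sum_{x\ge1}xe^{-2x\delta^2}$. Some fixed arrangement gives no more than this average. $\square$

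## 6 Applications

### 6.1 Choosing among orderings and models

Suppose the analyst has $K$ candidate orderings, for instance different ways of combining $|W_j|$ with external summary statistics. Take their $Kp$ pools as regions, with uniform weights, so that $\Lambda=\log(40Kp^5/q^2)$. Suppose that under any one of these orderings, the knockoff filter at level $(1-\epsilon)q$ makes $k\ge121\Lambda/(q\epsilon^2)$ discoveries. Then (5) holds, and the safeguarded filter at level $q$ makes at least $k$.

Regions may also be level sets $\{j:f(|W_j|,U_j)\ge t\}$ of a model $f$ fitted to all the signs. If these sets have VC dimension $V\le p$, Sauer's lemma allows

$$\Lambda=V\log(ep/V)+\log(40p^4/q^2).$$

No restriction is placed on how the model is fitted.

### 6.2 Comparison with all adaptive knockoff filters

Consider the idealized model in which the pairs $(Z_j,s_j)$ are i.i.d., where $Z_j=(|W_j|,U_j)$ has an atomless law on a Euclidean space. Put $\theta(z)=\mathbb P(s_j=1\mid Z_j=z)$ and $\gamma=(1+q)\theta-1$, and assume that $\mathbb P(\gamma(Z)>0)>0$. Define

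$$\nu^*=\sup\big\{\mathbb E[\theta(Z)f(Z)]:\ 0\le f\le1,\ \mathbb E[\gamma(Z)f(Z)]\ge0\big\}.$$

Enumerate the finite unions of rational boxes as $O_1,O_2,\dots$. Give the region $\{j:Z_j\in O_i\}$ the weight $1/(i(i+1))$, adding the weights of regions that coincide. Use knockoff+ as the baseline, with $\eta=q^2/(8p^3)$.

**Proposition 2.** *As $p\to\infty$, this filter has $|\hat S|/p\ge\nu^*-o_P(1)$. Every sequence of adaptive knockoff filters has $|B|/p\le\nu^*+o_P(1)$.*

The proof is in Appendix B. The safeguarded filter does not know $\theta$, whereas the adaptive filters may be tailored to it.

## 7 Future work

**Constants.** Our results are theoretical, and we report no experiments. The constants have not been optimized. At $q=0.1$, condition (5) can hold only for regions with tens of thousands of discoveries, so in a smaller study the filter returns the baseline. Exact binomial tails and a local form of Proposition 1 should lower this threshold, although Theorem 3 shows that its order cannot improve in general.

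**Adaptive baselines.** We obtain the exact level $q$ for fixed orders, and $q+\eta$ for adaptive ones. It would be useful to know which adaptive filters leave enough budget for an exact improvement. We also do not know whether the random bonus can be removed.

**Approximate safeguards.** Theorem 4 concerns masking filters that never lose a discovery. We have not determined how much such a filter can gain if it is allowed to lose a few.

## Appendix A: Proof of Theorem 3

Let the features in $[h]$ be non-null with positive signs, and let all others be null. Every nonempty selection has $\mathrm{FDP}\ge1-h/|\hat S|$. Equality holds for $B$, because $[h]$ satisfies (1). For large $v$ we have $\sqrt v\le y\le v/4$. Let $S_n$ be the sum of the first $n$ null signs.

**Knockoff+ is nearly tight.** Suppose a prefix containing $n$ nulls has $g\ge0$, in the notation of Proposition 1. Its numbers $V^\pm$ of positive and negative nulls then satisfy $V^-\le v+V^+/2$. Equivalently, $S_n\ge(n-4v)/3$. Define

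$$\mathcal O=\{S_n\ge n/6\text{ for some }n\ge8v\}.$$

By Hoeffding's inequality and a union bound, $\mathbb P(\mathcal O)\le73e^{-v/9}$.

Off $\mathcal O$, the prefix $[T]$ contains fewer than $8v$ nulls, and so does the final pool of knockoff+. In particular $T<p$, which forces $g_T<1$. We always have $g_T\le q(1+|[T]^+|)$ and $|[T]^+|\ge h\ge dv/2$. So (3) gives

$$\mathrm{FDR}(B)\ge q\big(1-2/v-\mathbb P(\mathcal O)\big). \tag{13}$$

**Knockoff+ is often small.** Suppose $|B|>dv+y/2$. Its pool then has $V^+>v+y/2$, and (1) gives $V^-\le v+(V^+-v)/d$. Hence $V^+-V^-\ge y/4$. It follows that $|B|\le dv+y/2$ on $\mathcal Q\setminus\mathcal O$, where

$$\mathcal Q=\Big\{\max_{n\le8v}S_n<y/4\Big\}.$$

The maximal form of Hoeffding's inequality gives $\mathbb P(\mathcal Q)\ge1-e^{-y^2/(256v)}$. This is at least $1/2$ for large $v$.

**Some region is lucky.** For $0\le t\le v/2$,

$$2^{-2v}\binom{2v}{v+t}\ge\frac1{2\sqrt v}\Big(1-\frac tv\Big)^t\ge\frac{e^{-2t^2/v}}{2\sqrt v}.$$

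Sum this over $y\le t<2y$. A given block $C_i$ then has at least $v+y$ positive signs with probability at least $\frac12e^{-8y^2/v}\ge\frac12(Kv)^{-1/4}$. Let $\mathcal L$ be the event that some block does. It is independent of $\mathcal Q$, and

$$\mathbb P(\mathcal L)\ge1-\exp\big(-\tfrac12K^{3/4}v^{-1/4}\big)\ge\tfrac14v^{-1/4}.$$

On $\mathcal L$, some region has $|F_i^+|\ge dv+y$ and $|F_i^-|\le v-y$. Requirement (ii) then forces $|\hat S|\ge dv+3y/4$.

**Conclusion.** Under (i), we always have $\mathrm{FDP}(\hat S)-\mathrm{FDP}(B)\ge h/|B|-h/|\hat S|\ge0$. On $(\mathcal L\cap\mathcal Q)\setminus\mathcal O$, this difference is at least

$$\frac{h\,y/4}{(1.1\,dv)^2}\ge\frac{q\,y}{10v}.$$

Together with (13) and $y\ge\sqrt v$, this gives

$$\frac{\mathrm{FDR}(\hat S)}q\ge1-\frac2v-2\,\mathbb P(\mathcal O)+\frac{v^{-3/4}}{80},$$

which exceeds $1$ for large $v$.

Finally, let $K\ge v$, so that $\mathbb P(\mathcal L)\ge1-e^{-\sqrt v/2}$. On $\mathcal L$, requirement (ii) alone gives

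$$\mathrm{FDP}(\hat S)\ge1-\frac h{dv+3y/4}\ge q\Big(1+\frac y{3v}\Big).$$

Again the FDR exceeds $q$ for large $v$. $\square$

## Appendix B: Proof of Proposition 2

**Lower bound.** Fix $\epsilon>0$. Mixing a nearly optimal $f$ with $\mathbf 1\{\gamma>0\}$ gives a function with $\mathbb E[\theta f]>\nu^*-\epsilon$ and $\mathbb E[\gamma f]>0$. The law of $Z$ is atomless, so by Lyapunov's convexity theorem we may take this function to be the indicator of a Borel set. Approximating that set in measure, we may take it to be one of the sets $O_i$, with both strict inequalities preserved.

For the corresponding region $F$, the law of large numbers gives $|F^+|/p\to\mathbb E[\theta f]$ and $(q|F^+|-|F^-|)/p\to\mathbb E[\gamma f]>0$. The penalty in (5) is $O(\sqrt{p\log p})$. So (5) holds with probability tending to one, and Theorem 2 applies.

**Upper bound.** Condition on the $Z_j$ and the seed. Run the removal rule with a fixed number $t\in\{0,\dots,p\}$ in place of the total number of positive signs. The sums of $\mathbf 1\{s_j=1\}-\theta(Z_j)$ over the removed features then form a martingale with bounded increments. By Azuma's inequality and a union bound over $t$ and the step, all these sums are $O_P(\sqrt{p\log p})$.

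The actual run corresponds to one value of $t$, and a sum over a pool is the difference of two such sums. Therefore

$$|B|=\sum_{j\in A_\tau}\theta(Z_j)+o_P(p),\qquad 0\le q|A_\tau^+|-|A_\tau^-|=\sum_{j\in A_\tau}\gamma(Z_j)+o_P(p).$$

The constraint defining $\nu^*$ is strictly feasible. By Lagrange duality, there is a $\lambda\ge0$ with $\nu^*=\mathbb E(\theta+\lambda\gamma)_+$. Hence

$$|B|\le\sum_{j=1}^p\big(\theta(Z_j)+\lambda\gamma(Z_j)\big)_++o_P(p)=p\nu^*+o_P(p).\qquad\square$$
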